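\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{introdefinition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\h}{\mathfrak h}
\newcommand{\M}{\mathfrak M}
\newcommand{\En}{\mathcal E}
\newcommand{\D}{\mathsf D}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title{Spontaneous Symmetry Breaking in Spin--Boson Models with Non-Commuting Couplings}
\author{Claude}
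\date{Autonomous unpublished manuscript}

\begin{abstract}
The rigorous theory of localization in the spin--boson model relies on an Ising representation, which is lost when the coupling matrices do not commute. We derive from the quantum Langevin equation an infrared bound that holds in every ground state of every generalized spin--boson Hamiltonian. It implies that sub-Ohmic baths polarize the spin at strong coupling, whatever the coupling matrices. Our main result concerns the rotation-invariant model of a spin $S$ coupled to three baths of spectral density $\omega^s$, $0<s<1$. Its spontaneous moment exceeds $S-2/(1-s)$ at every non-zero coupling, uniformly in the ultraviolet cutoff, and it is non-zero for every spin if $s\leq1/9$. For $s$ close to $1$, the moment vanishes at weak coupling. Hence the weak-coupling phase disappears below an exponent $s^*(S)<1$, with $1-s^*(S)\leq2/S$. This is the change in the phase diagram predicted by the scenario of fixed-point annihilation, and the bound has the predicted order in $S$.
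\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A generalized spin--boson model consists of an $n$-level system, the spin, and a bosonic field, with an interaction that is linear in the field. Its Hamiltonian is
\begin{equation}\label{eq:H}
H=E+\dG(\Upsilon)+\lambda\sum_{l=1}^{d}\tau_l\,\phi(w_l)\qquad\text{on }\C^n\otimes\mathcal F(\h).
\end{equation}
Here $E,\tau_1,\dots,\tau_d$ are Hermitian matrices and $\lambda\in\R\setminus\{0\}$. The operator $\Upsilon\geq0$ is self-adjoint and injective on a separable Hilbert space $\h$, and $w_l\in D(\Upsilon^{-1/2})$. We write $\mathcal F(\h)$ for the bosonic Fock space, $\Omega$ for its vacuum, $N$ for the number operator and $\phi(f)=a(f)+a^*(f)$. Scalar products are antilinear on the left, and trivial tensor factors are omitted. The operator $H$ is self-adjoint on $D(\dG(\Upsilon))$ and bounded below, and the fields obey
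\begin{equation}\label{eq:langevin}
i[H,\phi(f)]=\phi(i\Upsilon f)+\Theta(f),\qquad\Theta(f)\doteq2\lambda\sum_{l}\im\langle f,w_l\rangle\,\tau_l .
\end{equation}
The integrated form of \eqref{eq:langevin} is a quantum Langevin equation. Metraud \cite{Met26} has shown that this dynamical structure characterizes $H$ up to the spin Hamiltonian $E$.

For $n=1$, the infrared behaviour can be read off from the data: there is a ground state if and only if the form factor lies in the range of $\Upsilon$. If all the matrices commute, the model is a direct sum of such van Hove models \cite[Remarks~2.12 and~3.18]{Met26}. In general, the soft bosons see the form factor
\[
w(m)\doteq\sum_lm_lw_l,\qquad m_l=\langle\tau_l\rangle,
\]
and it is the dynamics that decides whether it vanishes. When a symmetry forces $m=0$ in all invariant states, this is a question of spontaneous symmetry breaking, known here as \emph{localization}. For the standard model, with $n=2$ and $d=1$, it was answered by means of a long-range Ising chain \cite{SD85,Spo89,BHKP25}. That route is closed when the $\tau_l$ do not commute.

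The basic non-commuting example is the $SU(2)$ spin--boson model, or Bose--Kondo model,
\begin{equation}\label{eq:SU2}
H=\dG(\Upsilon)+\lambda\sum_{a=1}^{3}S^a\,\phi(w_a).
\end{equation}
The $S^a$ are the spin matrices of spin $S\in\{\frac12,1,\dots\}$, and the three baths are independent, with spectral density $\omega^s$ on $(0,\Lambda]$, $0<s\leq1$. It is a model for a magnetic impurity in a critical magnet, and for a line defect of a free scalar field. If the modes below a frequency $\kappa$ are removed, perturbation theory gives the ground-state moment
\[
S\Big(1-\lambda^2\int_\kappa^\Lambda\omega^{s-2}\,\dd\omega+\cdots\Big).
\]
The correction diverges as $\kappa\to0$, however small $\lambda$ is. An expansion in $1-s$ predicts that the moment is then destroyed and that the spin flows to a critical fixed point \cite{SS99,SBV99,Sen00}.

Simulations and large-$S$ expansions later indicated that this fails away from $s=1$. The fixed point is expected to annihilate with an unstable one at an exponent $s^*$, below which the spin is localized at arbitrarily weak coupling. The predictions are $s^*\approx0.65$ for $S=\frac12$ \cite{WV23} and $1-s^*\sim1/(\pi S)$ for large $S$ \cite{CKMR22,Nah22}. The same behaviour was found numerically for two baths \cite{GWDV12}.

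The aim of this paper is to prove that this change in the phase diagram takes place. We show that
\begin{enumerate}
\item[(a)] every sub-Ohmic model \eqref{eq:H} is localized at strong coupling,
\item[(b)] the model \eqref{eq:SU2} is localized at \emph{every} coupling if $(1-s)S\geq2$ or $s\leq\frac19$, whereas it is not localized at weak coupling if $s$ is close to $1$.
\end{enumerate}
We do not construct the fixed points, and we do not obtain the constant $1/\pi$ (Remark~\ref{rem:open}).

The main tool is an inequality for the dynamical susceptibility, which follows from \eqref{eq:langevin} and the commutation relations alone. We use it twice. Its diagonal part bounds the energy that the soft modes can gain from fluctuations of the spin, so that any larger gain must come from a static moment. Its off-diagonal part bounds the angular momentum that the hard modes can take from the spin. The second use is responsible for the order $1/S$.

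\paragraph{Plan.} Section~\ref{sec:main} states the results. Section~\ref{sec:general} proves the infrared bound and a criterion for localization, for arbitrary couplings. Section~\ref{sec:symmetric} applies the criterion to symmetric models and treats exponents close to $1$. Appendix~\ref{app} contains the elementary integrals.

\paragraph{Relation to previous work.}
For the standard model, localization goes back to \cite{SD85,Spo89}. Ground states exist at weak coupling \cite{HH11} and do not exist at strong coupling \cite{BHKP25}. These results include the Ohmic bath, which our localization theorems do not. Recent work on generalized models concerns the ultraviolet problem \cite{HLVM25,ALLVM25,Met26}. We know of no earlier proof of localization for non-commuting couplings.

The use of an infrared bound to prove long-range order is due to \cite{FSS76,DLS78}, where the bound comes from reflection positivity. Ours is an imaginary-frequency version of the optical theorem, and its proof uses the double-commutator form behind Bogoliubov's inequality. Lemma~\ref{lem:static} is in the spirit of the approximating Hamiltonian method, and Lemma~\ref{lem:PF} is an argument of Lieb--Mattis type \cite{LM62}. The weak-coupling statement near $s=1$ is obtained by Pizzo's iterative perturbation theory \cite{Piz03,BFP06}. Its role here is to show that the restrictions on $s$ in (b) cannot be removed.

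\section{Main Results}\label{sec:main}

\subsection{The Infrared Bound}

A \emph{ground state} is a normalized eigenvector $\psi$ of $H$ for the eigenvalue $\inf\spec H$. Let $K\doteq H-\inf\spec H$. For $p>0$, the \emph{susceptibility} of the spin is the real $d\times d$ matrix
\[
\chi_{kl}(p)\doteq2\re\langle\tau_k\psi,(K-ip)^{-1}\tau_l\psi\rangle .
\]
It is not symmetric in general. The \emph{damping matrix} $\D(p)$ of the field is the real symmetric matrix defined by
\[
y\cdot\D(p)y\doteq2p^2\big\|\Upsilon^{-1/2}(\Upsilon^2+p^2)^{-1/2}w(y)\big\|^2,\qquad y\in\R^d .
\]
It is non-decreasing in $p$, and it does not depend on $E$, $\tau_l$ or $\lambda$.

\begin{introtheorem}[Infrared bound]\label{thm:IR}
In every ground state of \eqref{eq:H}, for all $p>0$ and $c\in\R^d$,
\[
\lambda^2\,\chi(p)c\cdot\D(p)\chi(p)c\ \leq\ c\cdot\chi(p)c .
\]
In particular, $\chi_{ll}(p)\leq\lambda^{-2}(\D(p)^{-1})_{ll}$ if $\D(p)$ is invertible.
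\end{introtheorem}

\begin{proof}
See Subsection~\ref{subsec:IR}.
\end{proof}

\subsection{Localization at Strong Coupling}

For $h\in\R^d$, let $\En(h)\doteq\inf\spec(H-h\cdot\tau)$. This function is concave and Lipschitz continuous.

\begin{introdefinition}[Spontaneous moment]
Let
\[
\M\doteq\{m\in\R^d:\ \En(h)\leq\En(0)-h\cdot m\text{ for all }h\in\R^d\},\qquad m_*\doteq\max_{m\in\M}|m| .
\]
We call $m_*$ the \emph{spontaneous moment}, and we say that the spin is \emph{localized} if $m_*>0$.
\end{introdefinition}

The compact convex set $\M$ describes the values of $\langle\tau\rangle$ that survive when an external field is switched off. For the model \eqref{eq:SU2}, it is a ball, and
\[
\En(h)=\En(0)-m_*|h|+o(|h|).
\]
Localization then means that the rotation symmetry is spontaneously broken.

We call the field \emph{sub-Ohmic} if $\D(p)$ is invertible and $\int_0^1\|\D(p)^{-1}\|\,\dd p<\infty$. Let $Q(y)\doteq\|\Upsilon^{-1/2}w(y)\|^2$.

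\begin{introtheorem}[Strong coupling]\label{thm:strong}
If the field is sub-Ohmic, there is $C<\infty$, independent of $\lambda$, such that
\[
\max_{m\in\M}Q(m)\ \geq\ \max_{\xi\in\C^n,\ \|\xi\|=1}Q\big(\langle\xi,\tau\xi\rangle\big)-\frac C{\lambda^2}.
\]
Hence, unless all the $\tau_l$ vanish, the spin is localized for large $|\lambda|$.
\end{introtheorem}

\begin{proof}
Apply Proposition~\ref{prop:criterion}(i) with $\kappa=\infty$ and $\varphi=\xi$. This gives $C=2\|E\|+\mathcal I$.
\end{proof}

\subsection{Localization at Every Coupling}

By \emph{$d$ power-law baths} of exponent $s\in(0,1]$ and cutoff $\Lambda>0$, we mean
\[
\h=L^2\big((0,\Lambda],\omega^s\dd\omega\big)\otimes\C^d,\qquad\Upsilon=\text{multiplication by }\omega,\qquad w_l=1\otimes e_l .
\]
They are sub-Ohmic if $s<1$. The model \eqref{eq:SU2} has three such baths.

\begin{introtheorem}[The rotation-invariant model]\label{thm:SU2}
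For the model \eqref{eq:SU2} with $0<s<1$, and for all $\lambda\neq0$ and $\Lambda>0$,
\[
m_*>S-\frac2{1-s}.
\]
In particular, the spin is localized at every coupling if $(1-s)S\geq2$.
\end{introtheorem}

\begin{proof}
See Subsection~\ref{subsec:SU2}.
\end{proof}

Small spins, and other symmetries, are covered by the next result. We say that the couplings are \emph{irreducibly symmetric} if $E=0$ and there are a group $G$, an irreducible unitary representation $U$ of $G$ on $\C^n$ and orthogonal matrices $O(g)$ such that $U(g)\tau_lU(g)^*=\sum_kO_{kl}(g)\tau_k$. Let $t_*\doteq\max_{|e|=1}\|e\cdot\tau\|$.

\begin{introtheorem}[Irreducible symmetries]\label{thm:irr}
Consider $d\geq2$ power-law baths with $0<s\leq1/(3d)$, and irreducibly symmetric couplings with $t_*>0$. Then $m_*>t_*/4$ for all $\lambda\neq0$ and $\Lambda>0$.
\end{introtheorem}

\begin{proof}
See Subsection~\ref{subsec:irr}.
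\end{proof}

This applies to \eqref{eq:SU2} for every $S$ if $s\leq\frac19$, and to its $SU(N)$ analogues. It also applies to the two-bath model $\tau_1=\sigma_x$, $\tau_2=\sigma_y$ if $s\leq\frac16$, with the group generated by the Pauli matrices.

For power-law baths with $s<1$, the proofs also show that $H$ has no ground state in Fock space in each of the three situations above: large $|\lambda|$ and $\tau\neq0$, the model \eqref{eq:SU2} with $(1-s)S\geq2$, and that of Theorem~\ref{thm:irr}. See Propositions~\ref{prop:criterion}(ii) and~\ref{prop:power}.

Finally, let $s^*(S)$ be the supremum of those $s_1\leq1$ for which \eqref{eq:SU2} is localized for all $s<s_1$, $\lambda\neq0$ and $\Lambda>0$.

\begin{introtheorem}[Phase diagram]\label{thm:diagram}
For every $S$, there is $\epsilon_S\in(0,1)$ such that $m_*=0$ whenever $1-\epsilon_S\leq s\leq1$ and $0<\lambda^2\Lambda^{s-1}\leq\epsilon_S$. Consequently,
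\[
\max\Big\{\frac19,\ 1-\frac2S\Big\}\ \leq\ s^*(S)\ <\ 1 .
\]
For $1-\epsilon_S\leq s<1$, the moment vanishes at weak coupling and is non-zero at strong coupling. For $s<s^*(S)$, there is no such transition.
\end{introtheorem}

\begin{proof}
The first assertion is Proposition~\ref{prop:quench}. The others follow from it and from Theorems~\ref{thm:strong}, \ref{thm:SU2} and~\ref{thm:irr}.
\end{proof}

\section{Infrared Bound and a Criterion for Localization}\label{sec:general}

In this section the matrices $E$ and $\tau_l$ are arbitrary.

\subsection{Ground States}

Let $\h_c$ be the space of vectors whose spectral support for $\Upsilon$ is a compact subset of $(0,\infty)$. For $f\in\h_c$, the identity \eqref{eq:langevin} holds in the sense of forms on $D(H)$, see \cite[proof of Theorem~3.15]{Met26}. Hence, if $\psi$ is a ground state, then $\phi(f)\psi\in D(H)$ and
\begin{equation}\label{eq:eom}
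iK\phi(f)\psi=\big(\phi(i\Upsilon f)+\Theta(f)\big)\psi .
\end{equation}
Combining \eqref{eq:eom} for $f$ and $if$ gives $Ka(f)\psi+a(\Upsilon f)\psi=-\lambda\sum_l\langle f,w_l\rangle\tau_l\psi$. Its solution is the usual pull-through formula
\begin{equation}\label{eq:pull}
a(f)\psi=-\lambda\,(\langle f|\otimes\mathbf 1)\,(\Upsilon+K)^{-1}\,\Xi,\qquad\Xi\doteq\sum_lw_l\otimes\tau_l\psi\in\h\otimes\big(\C^n\otimes\mathcal F(\h)\big).
\end{equation}
For power-law baths, it reads $a_l(\omega)\psi=-\lambda(K+\omega)^{-1}\tau_l\psi$.

For $\sigma\in(0,\infty]$, let $H_\sigma$ be the model \eqref{eq:H} with the modes of frequency at most $\sigma$ removed. It acts on $\C^n\otimes\mathcal F(\mathbf 1_{(\sigma,\infty)}(\Upsilon)\h)$, and $H_\infty=E$. Let $\En_\sigma(h)\doteq\inf\spec(H_\sigma-h\cdot\tau)$ and $\En_\sigma\doteq\En_\sigma(0)$. The next lemma is standard, see for instance \cite{AH97}.

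\begin{lemma}[Infrared cutoff]\label{lem:cutoff}
$\En_\sigma(h)$ is an isolated eigenvalue of finite multiplicity. Moreover, $\En_\sigma(h)\geq\En(h)$, and $\En_\sigma(h)\to\En(h)$ as $\sigma\to0$, uniformly in $h$.
\end{lemma}

\begin{proof}
Approximate $\Upsilon$ by step functions of $\Upsilon$ which are at least $\sigma$, with small relative error, and cut off the $w_l$ at high frequency. The resulting Hamiltonians converge in the norm resolvent sense. Each of them couples the spin to finitely many modes, so its essential spectrum starts at least $\sigma$ above its infimum. This property passes to the limit.

Putting the removed modes in the vacuum gives $\En(h)\leq\En_\sigma(h)$. Completing the square in these modes gives
\[
\En(h)\geq\En_\sigma(h)-\lambda^2\Big(\sum_l\|\tau_l\|\,\|\Upsilon^{-1/2}\mathbf 1_{[0,\sigma]}(\Upsilon)w_l\|\Big)^2 .\qedhere
\]
\end{proof}

With a cutoff, $\D(p)^{-1}$ is not integrable at $p=0$. We control the small frequencies by a suitable choice of the external field.

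\begin{lemma}[A self-consistent field]\label{lem:static}
Let $\sigma,\eta>0$, let $h$ minimize $\En_\sigma(h)+|h|^2/(2\eta)$, and let $m\doteq h/\eta$. Let $\psi$ be a ground state of $H_\sigma-h\cdot\tau$, and let $P$ be the projection onto all its ground states. Then $P\tau_l\psi=m_l\psi$, and $\chi_{ll}(p)\leq1/\eta$ for all $p>0$.
\end{lemma}

\begin{proof}
Let $K\doteq H_\sigma-h\cdot\tau-\En_\sigma(h)$. Comparing $h$ with $h+te_l$ gives
\[
K-t(\tau_l-m_l)\geq-\frac{t^2}{2\eta},\qquad t\in\R .
\]
Restricting to $\Ran P$ and letting $t\to0^\pm$ yields $P(\tau_l-m_l)P=0$. Thus $\zeta\doteq(\tau_l-m_l)\psi$ is orthogonal to $\Ran P$. Testing the inequality on $\psi+tK^{-1}\zeta$ gives, at second order in $t$, that $2\langle\zeta,K^{-1}\zeta\rangle\leq1/\eta$. Finally, $\chi_{ll}(p)=2\langle\zeta,K(K^2+p^2)^{-1}\zeta\rangle$.
\end{proof}

\subsection{Proof of the Infrared Bound}\label{subsec:IR}

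\begin{proof}[Proof of Theorem~\ref{thm:IR}]
Let $T\doteq c\cdot\tau$ and $u\doteq(K-ip)^{-1}T\psi$. For a symmetric operator $A$ defined on $\psi$, set $r(A)\doteq2\re\langle A\psi,u\rangle$. Then $y\doteq\chi(p)c$ has the components $y_l=r(\tau_l)$. Let $f\in\h_c$.

\emph{Step 1: the response of the field.} We compute $2\im\langle\phi(f)\psi,Ku\rangle$ in two ways. On the one hand, $Ku=T\psi+ipu$, and $\langle\phi(f)\psi,T\psi\rangle$ is real because $T$ commutes with $\phi(f)$. Hence
\begin{equation}\label{eq:step1}
2\im\langle\phi(f)\psi,Ku\rangle=p\,r(\phi(f)).
\end{equation}
On the other hand, by \eqref{eq:eom}, the left-hand side equals $r(\phi(i\Upsilon f))+r(\Theta(f))$. By real-linearity, $r(\phi((p-i\Upsilon)f))=2\lambda\im\langle f,w(y)\rangle$. Replacing $f$ by $(p-i\Upsilon)^{-1}f$, we get
\begin{equation}\label{eq:response}
r(\phi(f))=2\lambda\im\big\langle f,(p+i\Upsilon)^{-1}w(y)\big\rangle .
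\end{equation}

\emph{Step 2: Cauchy--Schwarz inequality.} The matrix $\Theta(f)$ commutes with $\phi(f)$, and $[\phi(f),\phi(g)]=2i\im\langle f,g\rangle$. So \eqref{eq:eom} gives
\[
\|K^{1/2}\phi(f)\psi\|^2=\im\langle\phi(f)\psi,\phi(i\Upsilon f)\psi\rangle=\|\Upsilon^{1/2}f\|^2 .
\]
Also, $2\|K^{1/2}u\|^2=2\re\langle T\psi,u\rangle=c\cdot y$. Hence \eqref{eq:step1} and \eqref{eq:response} imply
\[
2\lambda^2p^2\Big(\im\big\langle f,(p+i\Upsilon)^{-1}w(y)\big\rangle\Big)^2\leq\|\Upsilon^{1/2}f\|^2\;c\cdot y .
\]
The supremum over $f\in\h_c$ with $\|\Upsilon^{1/2}f\|=1$ gives $\lambda^2\,y\cdot\D(p)y\leq c\cdot y$. The last assertion follows from $(c\cdot y)^2\leq(c\cdot\D^{-1}c)(y\cdot\D y)$ with $c=e_l$.
\end{proof}

\subsection{A Criterion for Localization}

Let the field be sub-Ohmic, and fix $\kappa\in(0,\infty]$. We call the modes of frequency at most $\kappa$ \emph{soft}. Set $w_l^<\doteq\mathbf 1_{[0,\kappa]}(\Upsilon)w_l$ and $Q^<(y)\doteq\|\Upsilon^{-1/2}\sum_ly_lw^<_l\|^2$, and let
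\begin{equation}\label{eq:k}
k(\omega,p)\doteq\frac{\omega(\omega^2+3p^2)}{(\omega^2+p^2)^2},\qquad k_l(p)\doteq\langle w_l^<,k(\Upsilon,p)w_l^<\rangle .
\end{equation}
Let $\nu\doteq1$ if the $w_l$ generate mutually orthogonal cyclic subspaces for $\Upsilon$, as they do for power-law baths, and $\nu\doteq d$ otherwise. We define
\[
\mathcal I\doteq\frac\nu\pi\sum_l\int_0^\infty k_l(p)\,(\D(p)^{-1})_{ll}\,\dd p .
\]
This number does not depend on $\lambda$. It is finite, since $k_l$ is bounded, because $k\leq3/\omega$, and integrable, by \eqref{eq:A2} with $b=0$.

\begin{proposition}[Criterion for localization]\label{prop:criterion}
For a unit vector $\varphi\in D(H_\kappa)$, let $m_\varphi\doteq\langle\varphi,\tau\varphi\rangle$ and
\[
\mathcal G(\varphi)\doteq\lambda^2Q^<(m_\varphi)-\langle\varphi,(H_\kappa-\En_\kappa)\varphi\rangle-\mathcal I .
\]
\begin{enumerate}
\item[(i)] There is $m\in\M$ such that $\lambda^2Q^<(m)\geq\mathcal G(\varphi)$.
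\item[(ii)] For power-law baths with $s<1$, if $\mathcal G(\varphi)>0$, then $H$ has no ground state.
\end{enumerate}
\end{proposition}

\begin{proof}
We bound the energy $\En_\kappa-\En(0)$ gained from the soft modes from below, by a trial state, and from above, by the infrared bound.

\emph{Step 1: lower bound.} Take the product of $\varphi$ and the coherent vector of the soft modes with argument $-\lambda\Upsilon^{-1}\mathbf 1_{(\sigma,\kappa]}(\Upsilon)w(m_\varphi)$. As $\sigma\to0$, its energy tends to $\langle\varphi,H_\kappa\varphi\rangle-\lambda^2Q^<(m_\varphi)$. Hence
\begin{equation}\label{eq:lower}
\En_\kappa-\En(0)\geq\mathcal G(\varphi)+\mathcal I .
\end{equation}

\emph{Step 2: upper bound in a ground state.} Suppose that $H$ has a ground state $\psi$ with $P\tau_l\psi=m_l\psi$ for all $l$, where $P$ is the projection onto $\operatorname{Ker}K$. Let $\Xi^<\doteq\sum_lw_l^<\otimes\tau_l\psi$. By \eqref{eq:pull}, the field energy of the soft modes and their interaction energy are, respectively,
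\[
\lambda^2\langle\Xi^<,\Upsilon(\Upsilon+K)^{-2}\Xi^<\rangle\qquad\text{and}\qquad-2\lambda^2\langle\Xi^<,(\Upsilon+K)^{-1}\Xi^<\rangle .
\]
The remaining part of $H$ is $H_\kappa\geq\En_\kappa$. Therefore
\[
\En_\kappa-\En(0)\leq\lambda^2\langle\Xi^<,q(\Upsilon,K)\,\Xi^<\rangle,\qquad q(\omega,x)\doteq\frac{\omega+2x}{(\omega+x)^2}.
\]
The contribution of $\Ran P$ is $\lambda^2Q^<(m)$. On $\Ran P^\perp$, the cross terms in $l$ vanish if $\nu=1$, and otherwise we bound the expression by $d$ times the sum of its diagonal terms. By \eqref{eq:A1},
\begin{equation}\label{eq:upper}
\En_\kappa-\En(0)\leq\lambda^2Q^<(m)+\frac{\nu\lambda^2}\pi\sum_l\int_0^\infty k_l(p)\,\chi_{ll}(p)\,\dd p .
\end{equation}

\emph{Step 3: proof of (i).} Let $0<\sigma<\kappa$ and $\eta>0$, and let $h$ and $m$ be as in Lemma~\ref{lem:static}. We apply \eqref{eq:upper} and Theorem~\ref{thm:IR} to $H_\sigma-h\cdot\tau$. The cutoff only decreases $Q^<$ and $k_l$. It replaces $\D$ by a matrix $\D_\sigma$, which increases to $\D$ as $\sigma\to0$. For small $\sigma$, we obtain
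\[
\En_\kappa(h)-\En_\sigma(h)\leq\lambda^2Q^<(m)+\frac\nu\pi\sum_l\int_0^\infty k_l(p)\min\big\{\lambda^2/\eta,\ (\D_\sigma(p)^{-1})_{ll}\big\}\,\dd p .
\]
Here $|m|\leq t_*$ and $|h|\leq\eta t_*$. Moreover, $\En_\sigma(h+h')\leq\En_\sigma(h)-h'\cdot m$ for all $h'$, by the variational principle.

Let $\sigma\to0$ and then $\eta\to0$, along subsequences on which $m$ converges. By Lemma~\ref{lem:cutoff}, the limit $m$ belongs to $\M$. By dominated convergence, $\En_\kappa-\En(0)\leq\lambda^2Q^<(m)+\mathcal I$. Together with \eqref{eq:lower}, this is (i).

\emph{Step 4: proof of (ii).} Suppose that $\psi$ is a ground state. We first use a standard argument, cf.\ \cite{AHH99}. For $\zeta\in D(N^{1/2})$, the form $f\mapsto\langle a^*(f)\zeta,\psi\rangle$ is bounded on $\h$. By \eqref{eq:pull}, the function $\omega\mapsto\langle\zeta,(K+\omega)^{-1}\tau_l\psi\rangle$ therefore lies in $L^2(\omega^s\dd\omega)$. Its product with $\omega$ tends to $\langle\zeta,P\tau_l\psi\rangle$ as $\omega\to0$. Since $\omega^{s-2}$ is not integrable at $0$, we conclude that $P\tau_l\psi=0$.

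Now \eqref{eq:upper} with $m=0$ and Theorem~\ref{thm:IR} give $\En_\kappa-\En(0)\leq\mathcal I$. This contradicts \eqref{eq:lower}.
\end{proof}

\begin{remark}[Infrared classes]
If $w(y)\in\Ran\Upsilon$, then $y\cdot\D(p)y\leq p\,\|\Upsilon^{-1}w(y)\|^2$. For a sub-Ohmic field this forces $y=0$. Hence every non-zero $m\in\M$ defines a non-zero class $[w(m)]$ in the cohomology group of \cite[Remark~2.12]{Met26}, which governs the infrared problem of the van Hove model. In the localized phase of \eqref{eq:SU2}, the extreme points of $\M$ give a whole sphere of distinct classes.
\end{remark}

\section{Symmetric Models}\label{sec:symmetric}

From now on the baths are power-law baths. Except in Subsection~\ref{subsec:quench}, we assume $s<1$. We measure the strength of the hard modes by
\begin{equation}\label{eq:gamma}
\gamma\doteq\lambda^2\int_\kappa^\Lambda\omega^{s-2}\,\dd\omega .
\end{equation}
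Whatever $\lambda$ and $\Lambda$ are, every value $\gamma>0$ is attained for exactly one $\kappa\in(0,\Lambda)$. This is why our bounds do not depend on the coupling. Let
\[
B(s)\doteq\frac{s(2-s)\tan(\pi s/2)}{2\pi(1-s)} .
\]

\begin{proposition}[Criterion for power-law baths]\label{prop:power}
If $\varphi$ is a ground state of $H_\kappa$, then
\[
m_*^2\geq|m_\varphi|^2-\frac{d\,B(s)}\gamma .
\]
If the right-hand side is positive, then $H$ has no ground state.
\end{proposition}

\begin{proof}
Here $Q^<(y)=|y|^2\kappa^s/s$, and $s\,\mathcal I/(\lambda^2\kappa^s)\leq d\,B(s)/\gamma$ by Lemma~\ref{lem:I}. Apply Proposition~\ref{prop:criterion}.
\end{proof}

It remains to find a ground state of $H_\kappa$ with a large moment, for a value of $\gamma$ that is not too small.

\subsection{Irreducible Symmetries}\label{subsec:irr}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Choose $\kappa$ such that $\gamma=1/(6dt_*^2)$. By \eqref{eq:pull}, every ground state of $H_\kappa$ satisfies $\langle N\rangle\leq\gamma\,d\,t_*^2=\frac16$. Its component in $\C^n\otimes\Omega$ therefore has squared norm at least $\frac56$.

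The operator $H_\kappa$ commutes with $U(g)\otimes\Gamma(\mathbf 1\otimes O(g))$. So the vacuum components of the vectors in its lowest eigenspace form a non-zero invariant subspace of $\C^n$. By irreducibility, this subspace is $\C^n$.

Choose a unit vector $e\in\R^d$ for which $t_*$ is an eigenvalue of $e\cdot\tau$, and a ground state $\varphi$ whose vacuum component is a corresponding eigenvector. Since $e\cdot\tau$ commutes with $N$,
\[
e\cdot m_\varphi\geq\tfrac56t_*-\tfrac16t_*=\tfrac23t_* .
\]
The function $B(s)/s^2$ is increasing and is smaller than $\frac47$ at $s=\frac16$. For $s\leq1/(3d)\leq\frac16$, Proposition~\ref{prop:power} thus gives
\[
m_*^2\geq t_*^2\Big(\frac49-6d^2B(s)\Big)\geq t_*^2\Big(\frac49-\frac8{21}\Big)>\frac{t_*^2}{16}.\qedhere
\]
\end{proof}

\subsection{Angular Momentum of the Field}\label{subsec:SU2}

We turn to the model \eqref{eq:SU2}. The preceding argument requires $\gamma S^2$ to be small, and we now need a bound that is useful when $\gamma$ is of order one. The operator $H_\kappa$ commutes with the total angular momentum $J^a=S^a+L^a$, where
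\[
L^3=-i\int_\kappa^\Lambda\big(a_1^*(\omega)a_2(\omega)-a_2^*(\omega)a_1(\omega)\big)\,\omega^s\dd\omega,
\]
and $L^1,L^2$ are obtained by cyclic permutations.

\begin{lemma}[Spin of the ground state]\label{lem:PF}
$H_\kappa$ has a ground state $\varphi$ with $J^3\varphi=S\varphi$.
\end{lemma}

\begin{proof}
Conjugating by $(-1)^N$ if necessary, we may assume $\lambda<0$. Let $S^\pm\doteq S^1\pm iS^2$ and $a_\pm^*\doteq(a_1^*\pm ia_2^*)/\sqrt2$, evaluated on the constant function $1$. The operator $a_\pm^*$ creates a boson with $L^3=\pm1$, and the interaction is
\[
\lambda S^3\phi(w_3)+\frac\lambda{\sqrt2}\big(S^+a_++S^-a_-+\text{adjoint}\big).
\]

\emph{Step 1: a non-negative ground state.} We realize the Hilbert space as an $L^2$ space. We use the standard eigenbasis of $S^3$, the frequency representation for the $\pm$ bosons, and the Schr\"odinger representation for the third bath, in which $\Omega$ is the constant function $1$. Then $J^3$, $S^3\phi(w_3)$ and the energy of the $\pm$ bosons are multiplication operators. The energy of the third bath is a Dirichlet form, and $S^\pm a_\pm$ preserve positivity. Hence replacing a vector by its modulus does not increase its energy.

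Let $M\in\{0,\frac12\}$ be such that $S-M\in\mathbb Z$. The lowest eigenspace is a representation of $SU(2)$ with weights in $S+\mathbb Z$, so it contains the weight $M$. Taking a modulus, we find a ground state $\psi\geq0$ with $J^3\psi=M\psi$.

\emph{Step 2: overlap with the vacuum.} Let $\psi^{(k)}$ be the component of $\psi$ with $k$ bosons of type $\pm$ in total, and let $k$ be minimal such that $\psi^{(k)}\neq0$. Suppose that $k\geq1$. The eigenvalue equation in the sector $k-1$ gives $(S^+a_++S^-a_-)\psi^{(k)}=0$, and by positivity both terms vanish.

Consider a non-zero component of $\psi^{(k)}$ with $k_+$ and $k_-$ bosons of each type. On it, $S^3=M-k_++k_-$. The vanishing of the two terms means that $k_+=0$ or $S^3=S$, and that $k_-=0$ or $S^3=-S$. If $k_+=0$, then $k_->0$ and $S^3>0$, which is impossible. If $k_+>0$, then $S^3=S$ and $k_-=S-M+k_+>0$, which is impossible as well.

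Thus $k=0$, and $\psi$ has a positive overlap with $|M\rangle\otimes\Omega$. The ground-state projection commutes with rotations and does not vanish on the irreducible subspace $\C^n\otimes\Omega$. So it is injective there, and it maps $|S\rangle\otimes\Omega$ to a multiple of the required state.
\end{proof}

\begin{proposition}[Angular momentum of the hard modes]\label{prop:L}
In every ground state of $H_\kappa$,
\[
\langle L^3\rangle^2\leq\frac34\,\gamma\,\big\langle(S^1)^2+(S^2)^2\big\rangle .
\]
\end{proposition}

The obvious bound $|\langle L^3\rangle|\leq\langle N\rangle\leq\gamma S(S+1)$ would lose a factor of order $S$ in what follows.

\begin{proof}
The damping matrix of $H_\kappa$ is the scalar
\[
D(p)=\int_\kappa^\Lambda v_\omega(p)\,\omega^s\dd\omega,\qquad v_\omega(p)\doteq\frac{2p^2}{\omega(\omega^2+p^2)}.
\]

\emph{Step 1: a sum rule.} Let $\psi$ be the ground state, and let $\rho$ be the complex spectral measure of $K=H_\kappa-\En_\kappa$ between $S^1\psi$ and $S^2\psi$. By \eqref{eq:pull} and the definition of $\chi$,
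\[
\langle L^3\rangle=2\lambda^2\int_\kappa^\Lambda\omega^s\dd\omega\int\frac{\im\rho(\dd x)}{(x+\omega)^2},\qquad
\alpha(p)\doteq\frac{\chi_{21}(p)-\chi_{12}(p)}2=\int\frac{2p\,\im\rho(\dd x)}{x^2+p^2}.
\]
By \eqref{eq:A3}, which includes the case $x=0$, it follows that
\begin{equation}\label{eq:sumrule}
\langle L^3\rangle=\frac{\lambda^2}\pi\int_0^\infty D'(p)\,\alpha(p)\,\dd p .
\end{equation}

\emph{Step 2: the infrared bound.} Theorem~\ref{thm:IR} with $c=e_1$ and $c=e_2$ gives $\lambda^2D\chi_{21}^2\leq\chi_{11}$ and $\lambda^2D\chi_{12}^2\leq\chi_{22}$. Hence $2\lambda^2D\alpha^2\leq\chi_{11}+\chi_{22}$. The spectral theorem gives $\int_0^\infty\chi_{aa}\,\dd p\leq\pi\langle(S^a)^2\rangle$. By \eqref{eq:sumrule} and the Cauchy--Schwarz inequality,
\[
\langle L^3\rangle^2\leq\frac{\lambda^2}{2\pi}\,\big\langle(S^1)^2+(S^2)^2\big\rangle\int_0^\infty\frac{D'(p)^2}{D(p)}\,\dd p .
\]
By the Cauchy--Schwarz inequality in $\omega$, we have $D'^2/D\leq\int_\kappa^\Lambda(v_\omega'^2/v_\omega)\,\omega^s\dd\omega$. By \eqref{eq:A4}, the last integral is therefore at most $3\pi\gamma/(2\lambda^2)$.
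\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SU2}]
Let $\epsilon\doteq1-s$. We may assume that $\epsilon S\geq2$, since the claim is trivial otherwise. Choose $\kappa$ such that
\[
\gamma=\frac4{3\epsilon(2+\epsilon)S}.
\]
Let $\varphi$ be given by Lemma~\ref{lem:PF}, and let $\delta\doteq S-\langle S^3\rangle\geq0$. Then $\langle L^3\rangle=\delta$ and
\[
\langle(S^1)^2+(S^2)^2\rangle\leq S(S+1)-(S-\delta)^2\leq S(2\delta+1).
\]
By Proposition~\ref{prop:L}, $\epsilon(2+\epsilon)\delta^2\leq2\delta+1$. The positive root of the corresponding equation is $1/\epsilon$, so $\delta\leq1/\epsilon$.

Next, $s(2-s)=1-\epsilon^2$ and $\tan(\pi s/2)\leq2/(\pi\epsilon)$, so that $B(s)\leq(1-\epsilon^2)/(\pi\epsilon)^2$. Since $(1-\epsilon^2)(2+\epsilon)\leq\frac{17}8$,
\[
\frac{3B(s)}\gamma\leq\frac{153}{32\pi^2}\,\frac S\epsilon<\frac S{2\epsilon}.
\]
Proposition~\ref{prop:power} now yields
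\[
m_*^2>\Big(S-\frac1\epsilon\Big)^2-\frac S{2\epsilon}=\Big(S-\frac2\epsilon\Big)^2+\frac3{2\epsilon}\Big(S-\frac2\epsilon\Big)\geq\Big(S-\frac2\epsilon\Big)^2 .\qedhere
\]
\end{proof}

\subsection{Exponents Close to One}\label{subsec:quench}

\begin{proposition}[Loss of the moment]\label{prop:quench}
For the model \eqref{eq:SU2}, there is $\epsilon_S\in(0,1)$ such that $m_*=0$ if $1-\epsilon_S\leq s\leq1$ and $0<\lambda^2\Lambda^{s-1}\leq\epsilon_S$.
\end{proposition}

\begin{proof}
By scaling we may take $\Lambda=1$. Let $s\geq\frac12$ and $0<\varrho\leq\frac12$. Constants $C$ depend only on $S$, and constants $C_\varrho$ also on $\varrho$. Set
\[
\kappa_j\doteq\varrho^j,\qquad K_j\doteq H_{\kappa_j}-\En_{\kappa_j},\qquad R_j\doteq(1+K_j/\kappa_j)^{-1},
\]
and let $P_j$ be the projection onto $\operatorname{Ker}K_j$. We shall choose first $\varrho$, then a number $g_*\leq\frac12$, and then $1-s$ small. For $\lambda^2\leq g_*$, we prove by induction that:
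\begin{enumerate}
\item[(a)] $\Ran P_j$ is an irreducible representation of spin $S$, and $K_j\geq\frac12\kappa_jP_j^\perp$;
\item[(b)] $P_jS^aP_j=Z_jJ^aP_j$ with $Z_j>0$, and $\|R_j^{1/4}S^aR_j^{1/4}\|\leq2SZ_j$;
\item[(c)] $g_j\doteq\lambda^2Z_j^2\kappa_j^{s-1}\leq g_*$.
\end{enumerate}
For $j=0$ there are no bosons, and this holds with $Z_0=1$. Assume that it holds for $j$.

\emph{Step 1: form bounds.} Let $0\leq\kappa'<\kappa_j$. Let $F$ be the field energy of the modes in $(\kappa',\kappa_j]$, let $\phi_a$ be the part of $\phi(w_a)$ in these modes, and let $V\doteq\lambda\sum_aS^a\phi_a$ and $H^0\doteq K_j+F$. The standard bound
\[
\|\phi(f)\zeta\|^2\leq4\|\Upsilon^{-1/2}f\|^2\langle\zeta,\dG(\Upsilon)\zeta\rangle+2\|f\|^2\|\zeta\|^2
\]
and interpolation give $\|(1+F/\kappa_j)^{-1/4}\phi_a(1+F/\kappa_j)^{-1/4}\|\leq C\kappa_j^{(1+s)/2}$. The commuting operators $R_j^{-1}$ and $1+F/\kappa_j$ are both at most $1+H^0/\kappa_j$. So (b) implies
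\begin{equation}\label{eq:form}
\pm V\leq C\sqrt{g_j}\,(H^0+\kappa_j),\qquad\pm S^a\leq2SZ_j\,(1+H^0/\kappa_j).
\end{equation}

\emph{Step 2: the new multiplet.} Take $\kappa'=\kappa_{j+1}$, and let $R\doteq(1+H^0/\kappa_{j+1})^{-1}$. The kernel of $H^0$ is $\Ran P_j\otimes\Omega$, and its gap is at least $\kappa_{j+1}$. By \eqref{eq:form}, $\pm V\leq\theta\kappa_{j+1}R^{-1}$ with $\theta=C_\varrho\sqrt{g_j}$.

For small $g_*$, the operator $H^0+V$ therefore has $2S+1$ eigenvalues of modulus at most $\theta\kappa_{j+1}$, and the rest of its spectrum lies above $(1-2\theta)\kappa_{j+1}$. By continuity in the perturbation, the corresponding eigenvectors span an irreducible representation of spin $S$, so these eigenvalues coincide. This proves (a) for $j+1$. The Wigner--Eckart theorem defines $Z_{j+1}$. We also obtain
\begin{equation}\label{eq:compare}
R_{j+1}^{-1}\geq(1-2\theta)R^{-1}.
\end{equation}

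\emph{Step 3: the new moment.} Let $\psi_0$ be the unit vector of weight $S$ in $\operatorname{Ker}H^0$, and let $G$ be the reduced resolvent of $H^0$ at $0$. The first-order energy shift vanishes. By the Neumann series, the new ground state of weight $S$ is proportional to
\[
\psi_0-GV\psi_0+GVGV\psi_0+O(\theta^3),
\]
where the error is measured in the norm $\|R^{-1/2}\cdot\|$. Let $A\doteq S^3-SZ_j$. Its expectation has no term of order $0$ or $1$ in $V$. Identifying $\psi_0$ with a vector of $\Ran P_j$, we find
\begin{align*}
S(Z_{j+1}-Z_j)={}&\lambda^2\sum_a\int_{\kappa_{j+1}}^{\kappa_j}\big\langle(K_j+\omega)^{-1}S^a\psi_0,\,A(K_j+\omega)^{-1}S^a\psi_0\big\rangle\,\omega^s\dd\omega\\
&+2\lambda^2\re\sum_a\int_{\kappa_{j+1}}^{\kappa_j}\big\langle A\psi_0,\,P_j^\perp K_j^{-1}S^a(K_j+\omega)^{-1}S^a\psi_0\big\rangle\,\omega^s\dd\omega+O(Z_j\theta^3).
\end{align*}
We insert $P_j+P_j^\perp$ next to each resolvent. Since $\sum_aJ^aJ^3J^a=(S(S+1)-1)J^3$ on $\Ran P_j$, the term without any $P_j^\perp$ equals
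\[
-S\lambda^2Z_j^3\int_{\kappa_{j+1}}^{\kappa_j}\omega^{s-2}\,\dd\omega\ \leq\ -SZ_jg_j\log(1/\varrho).
\]
For the other terms we use (b), together with
\[
\|R_j^{-1/2}(K_j+\omega)^{-1}\|\leq\frac1\omega,\qquad\|R_j^{-1/2}P_j^\perp K_j^{-1}\|\leq\frac3{\kappa_j},\qquad0<\omega\leq\kappa_j .
\]
They are bounded in modulus by $C\lambda^2Z_j^3\kappa_j^{-1}\int_0^{\kappa_j}\omega^{s-1}\dd\omega\leq CZ_jg_j$. Hence
\[
1-C_\varrho g_j\leq\frac{Z_{j+1}}{Z_j}\leq1-g_j\big(\log(1/\varrho)-C\big)+C_\varrho g_j^{3/2}.
\]
For small $\varrho$, and then small $g_*$, this gives $Z_{j+1}\geq\frac9{10}Z_j$ and
\begin{equation}\label{eq:flow}
g_{j+1}\leq\varrho^{s-1}g_j(1-g_j).
\end{equation}
If $s$ is so close to $1$ that $\varrho^{s-1}(1-g_*)\leq1$, then (c) follows for $j+1$.

\emph{Step 4: the weighted norm.} We have $\|R^{1/4}R_j^{-1/4}\|\leq1$ and, by (a), $\|P_j^\perp R^{1/4}R_j^{-1/4}\|\leq(3\varrho)^{1/4}$. Separating $P_jS^aP_j$ from the rest of $S^a$, we get for small $\varrho$
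\[
\|R^{1/4}S^aR^{1/4}\|\leq SZ_j\big(1+4(3\varrho)^{1/4}\big)\leq\tfrac32SZ_j .
\]
By \eqref{eq:compare} and the operator monotonicity of the square root, $\|R_{j+1}^{1/4}R^{-1/4}\|^4\leq(1-2\theta)^{-1}$. For small $g_*$, this proves (b) for $j+1$ and closes the induction.

\emph{Step 5: conclusion.} We have $Z_j\to0$. This follows from (c) if $s<1$, and from \eqref{eq:flow} if $s=1$. Now use \eqref{eq:form} with $\kappa'=0$. If $g_*$ is small and $|h|=\kappa_j/(CZ_j)$ with $C$ large, then $V-h\cdot S\geq-(H^0+\kappa_j)$. Hence
\[
\En(h)\geq\En_{\kappa_j}-\kappa_j\geq\En(0)-\kappa_j .
\]
Taking $h$ parallel to $m\in\M$ gives $|m|\leq CZ_j$ for every $j$. Thus $m_*=0$.
\end{proof}

\begin{remark}[Open problems]\label{rem:open}
Theorem~\ref{thm:SU2} gives $1-s^*(S)\leq2/S$, against the prediction $1-s^*(S)\sim1/(\pi S)$. Proposition~\ref{prop:quench} gives no lower bound of the same order. We have not shown that $m_*$ is monotone in $\lambda^2$, so the uniqueness of the transition in Theorem~\ref{thm:diagram} remains open. The Ohmic model \eqref{eq:SU2} is expected to have no moment at any non-zero coupling, but Proposition~\ref{prop:quench} only covers small couplings.
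\end{remark}

\appendix
\section{Elementary Integrals}\label{app}

Let $k$ be given by \eqref{eq:k}, and let $v_\omega(p)=2p^2/(\omega(\omega^2+p^2))$.

\begin{lemma}[Integral identities]
For $\omega>0$,
\begin{align}
\frac1\pi\int_0^\infty\frac{2x}{x^2+p^2}\,k(\omega,p)\,\dd p&=\frac{\omega+2x}{(\omega+x)^2},&&x>0,\label{eq:A1}\\
\frac1\pi\int_0^\infty p^b\,k(\omega,p)\,\dd p&=\frac{(2+b)\,\omega^b}{2\cos(\pi b/2)},&&|b|<1,\label{eq:A2}\\
\frac1\pi\int_0^\infty\frac{p\,v_\omega'(p)}{x^2+p^2}\,\dd p&=\frac1{(x+\omega)^2},&&x\geq0,\label{eq:A3}\\
\int_0^\infty\frac{v_\omega'(p)^2}{v_\omega(p)}\,\dd p&=\frac{3\pi}{2\omega^2}.\label{eq:A4}
\end{align}
\end{lemma}

\begin{proof}
We have $k=(2+\omega\partial_\omega)\frac\omega{\omega^2+p^2}$. With $\omega/(\omega^2+p^2)$ in place of $k$, the left-hand sides of \eqref{eq:A1} and \eqref{eq:A2} equal $1/(x+\omega)$ and $\omega^b/(2\cos(\pi b/2))$. This gives the first two identities. Next, $v_\omega'(p)=4\omega p/(\omega^2+p^2)^2$. So \eqref{eq:A3} follows by differentiating
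\[
\frac1\pi\int_0^\infty\frac{p^2\,\dd p}{(x^2+p^2)(\omega^2+p^2)}=\frac1{2(x+\omega)}
\]
in $\omega$. The integrand of \eqref{eq:A4} is $8\omega^3/(\omega^2+p^2)^3$.
\end{proof}

\begin{lemma}[Fluctuation energy of power-law baths]\label{lem:I}
For $0<s<1$ and $0<\kappa<\Lambda$, and with $\gamma$ given by \eqref{eq:gamma}, one has $s\,\mathcal I/(\lambda^2\kappa^s)\leq d\,B(s)/\gamma$.
\end{lemma}

\begin{proof}
With $z\doteq\Lambda/p$, the damping matrix is the scalar
\[
D(p)=2\Lambda^s\int_0^1\frac{t^{s-1}\,\dd t}{1+z^2t^2}\ \geq\ \frac{2\Lambda^s}s\,\frac{\arctan z}z,
\]
where the inequality follows by substituting $t^s$ for $t$. Extending the integral to $(0,\infty)$ gives $D_\infty(p)=\pi p^s/\sin(\pi s/2)$, and $D_\infty-D\leq2\Lambda^s\arctan(1/z)/z$. Since $\arctan(1/z)\leq(2/z)\arctan z$, we obtain
\[
\frac1{D(p)}\leq\frac{\sin(\pi s/2)}\pi\,p^{-s}\Big(1+\frac{2sp}\Lambda\Big).
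\]
Let $r\doteq\kappa/\Lambda$. By \eqref{eq:A2} with $b=-s$ and $b=1-s$,
\[
\mathcal I\leq\frac{d\kappa}{2\pi}\big((2-s)\tan(\pi s/2)+s(3-s)\,r\big)\leq\frac{d\kappa}{2\pi}(2-s)\tan(\pi s/2)\,(1+r).
\]
In the last step we used
\[
\frac{\tan(\pi s/2)}s\geq\frac\pi2+\frac{\pi^3s^2}{24}\geq\frac{3+s}2\geq\frac{3-s}{2-s}.
\]
Finally, $\gamma=\lambda^2\kappa^{s-1}(1-r^{1-s})/(1-s)$ and $(1+r)(1-r^{1-s})\leq1$.
\end{proof}

\begin{thebibliography}{ALLVM25}

\bibitem[AH97]{AH97} A.~Arai and M.~Hirokawa, On the existence and uniqueness of ground states of a generalized spin-boson model, \emph{J. Funct. Anal.} 151 (1997), 455--503.

\bibitem[AHH99]{AHH99} A.~Arai, M.~Hirokawa and F.~Hiroshima, On the absence of eigenvectors of Hamiltonians in a class of massless quantum field models without infrared cutoff, \emph{J. Funct. Anal.} 168 (1999), 470--497.

\bibitem[ALLVM25]{ALLVM25} B.~Alvarez, S.~Lill, D.~Lonigro and J.~Valent\'in Mart\'in, Renormalization of generalized spin--boson models with critical ultraviolet divergences, arXiv:2508.00803.

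\bibitem[BFP06]{BFP06} V.~Bach, J.~Fr\"ohlich and A.~Pizzo, Infrared-finite algorithms in QED: the groundstate of an atom interacting with the quantized radiation field, \emph{Comm. Math. Phys.} 264 (2006), 145--165.

\bibitem[BHKP25]{BHKP25} V.~Betz, B.~Hinrichs, M.~N.~Kraft and S.~Polzer, On the Ising phase transition in the infrared-divergent spin boson model, arXiv:2501.19362.

\bibitem[CKMR22]{CKMR22} G.~Cuomo, Z.~Komargodski, M.~Mezei and A.~Raviv-Moshe, Spin impurities, Wilson lines and semiclassics, \emph{J. High Energy Phys.} 06 (2022), 112.

\bibitem[DLS78]{DLS78} F.~J.~Dyson, E.~H.~Lieb and B.~Simon, Phase transitions in quantum spin systems with isotropic and nonisotropic interactions, \emph{J. Stat. Phys.} 18 (1978), 335--383.

\bibitem[FSS76]{FSS76} J.~Fr\"ohlich, B.~Simon and T.~Spencer, Infrared bounds, phase transitions and continuous symmetry breaking, \emph{Comm. Math. Phys.} 50 (1976), 79--95.

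\bibitem[GWDV12]{GWDV12} C.~Guo, A.~Weichselbaum, J.~von Delft and M.~Vojta, Critical and strong-coupling phases in one- and two-bath spin-boson models, \emph{Phys. Rev. Lett.} 108 (2012), 160401.

\bibitem[HH11]{HH11} D.~Hasler and I.~Herbst, Ground states in the spin boson model, \emph{Ann. Henri Poincar\'e} 12 (2011), 621--677.

\bibitem[HLVM25]{HLVM25} B.~Hinrichs, J.~Lampart and J.~Valent\'in Mart\'in, Ultraviolet renormalization of spin boson models I. Normal and 2-nilpotent interactions, arXiv:2502.04876.

\bibitem[LM62]{LM62} E.~H.~Lieb and D.~Mattis, Ordering energy levels of interacting spin systems, \emph{J. Math. Phys.} 3 (1962), 749--751.

\bibitem[Met26]{Met26} N.~Metraud, Spin--boson Hamiltonians as generators of spin-dressed Bogoliubov dynamics, arXiv preprint, November 2026.

\bibitem[Nah22]{Nah22} A.~Nahum, Fixed point annihilation for a spin in a fluctuating field, \emph{Phys. Rev. B} 106 (2022), L081109.

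\bibitem[Piz03]{Piz03} A.~Pizzo, One-particle (improper) states in Nelson's massless model, \emph{Ann. Henri Poincar\'e} 4 (2003), 439--486.

\bibitem[SBV99]{SBV99} S.~Sachdev, C.~Buragohain and M.~Vojta, Quantum impurity in a nearly critical two-dimensional antiferromagnet, \emph{Science} 286 (1999), 2479--2482.

\bibitem[SD85]{SD85} H.~Spohn and R.~D\"umcke, Quantum tunneling with dissipation and the Ising model over $\R$, \emph{J. Stat. Phys.} 41 (1985), 389--423.

\bibitem[Sen00]{Sen00} A.~M.~Sengupta, Spin in a fluctuating field: the Bose(+Fermi) Kondo models, \emph{Phys. Rev. B} 61 (2000), 4041--4043.

\bibitem[Spo89]{Spo89} H.~Spohn, Ground state(s) of the spin-boson Hamiltonian, \emph{Comm. Math. Phys.} 123 (1989), 277--304.

\bibitem[SS99]{SS99} J.~L.~Smith and Q.~Si, Non-Fermi liquids in the two-band extended Hubbard model, \emph{Europhys. Lett.} 45 (1999), 228--234.

\bibitem[WV23]{WV23} M.~Weber and M.~Vojta, $SU(2)$-symmetric spin-boson model: quantum criticality, fixed-point annihilation, and duality, \emph{Phys. Rev. Lett.} 130 (2023), 186701.

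\end{thebibliography}

\end{document}
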